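\documentclass[twocolumn,prl]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\ket}[1]{\left|{#1}\right\rangle}
\newcommand{\bra}[1]{\left\langle {#1}\right|}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\vac}{\ket{\mathbf{0}}}

\begin{document}

\title{Passive quantum communication beyond the localization length\\ in a single disordered spin chain}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show how to send a qubit through one disordered spin chain, with arbitrarily high fidelity, in a time proportional to its length. The chain is fitted at regular intervals with identical memories whose size depends on neither the distance nor the fidelity. Its Hamiltonian is constant in time, nothing is measured or reset, and the disorder is unknown and may be of any strength. The number of qubits in each memory is linear in the spacing, and we prove that devices of this kind cannot do with fewer, up to a constant factor.
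\end{abstract}

\maketitle

Spin chains were proposed by Bose \cite{Bos03} as wires that carry a quantum state between two processors without being controlled along the way. The fidelity of such a wire can be raised by shaping the input into a wavepacket \cite{OL04,Has05}, by engineering the couplings \cite{CDEL04}, or by using several rails \cite{BB05}.

Static disorder is a basic obstacle to all of these methods. In one dimension, arbitrarily weak randomness localizes an excitation \cite{And58,KLMW07}. Better encodings at the ends help for short chains \cite{KK21}, but they do not restore propagation at a finite speed \cite{BO07}. Allcock and Linden \cite{AL08} overcame this by correcting errors at regular intervals. To cover $m$ intervals with error $\epsilon$, they use a number of parallel chains polylogarithmic in $m/\epsilon$, together with clean qubits for each correction. The intervals must be shorter than the localization length. They left open the case in which only the distribution of the channel parameters is known.

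The other remedies known to us also rely on active devices. Asymptotically good codes \cite{CS96} lower the number of chains to $O(\log(m/\epsilon))$. Repeaters \cite{BDCZ98} use measurements and classical messages. Fault-tolerant circuits on a line \cite{ABO08,Got00} have constant width, but need resets and a time overhead that grows with the distance. The recent scheme of Harley and Koenig \cite{HK26} has devices of constant size, but they fill a region of the plane. These last constructions tolerate faulty devices, which neither Ref.~\cite{AL08} nor the present work does.

In this Letter we show that one chain is enough, and that no error correction is needed. At every $L$th bond we attach a small memory, which we call a station. A passing excitation writes on the memory, and this suppresses the interference responsible for localization. The transfer takes linear time, which is optimal for bounded local couplings \cite{LR72}. It works for any spacing $L$, for every realization of bounded disorder, and with high probability for unbounded disorder such as Gaussian fields. We then prove a lower bound on the size of the stations that matches our construction in its dependence on $L$.

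Several ingredients have precedents. The configurations of our system form a tree. Jobst \textit{et al.} \cite{JWAP26} found such a tree in a spin-1 chain whose domain wall leaves a record behind it. For that model, Aizenman and Warzel \cite{AW26} proved absolutely continuous spectrum at weak disorder and localization at strong disorder. Keller, Lenz and Warzel \cite{KLW13} showed, with the hyperbolic method of Ref.~\cite{FHS06}, that unequal branches protect the absolutely continuous spectrum of a tree from \textit{small} radial potentials. None of these works treats state transfer. That loss of phase restores Ohm's law is a familiar idea \cite{But86}, as is the use of two time slots to cancel a static error \cite{ECZ97,BGTZ99}. What we add is a branching rule that defeats any prescribed strength of disorder, a bound on the arrival time, and a way to keep the qubit coherent although the excitation becomes entangled with every memory it passes.

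Our conventions are as follows. A spin in the state $\ket{1}$ carries an excitation, $\sigma^-=\ket{0}\!\bra{1}$, and $\ket{\mathbf{j}}$ has a single excitation, on spin $j$. We write $z=E+iy$ and $G(z)=(H-z)^{-1}$. A protocol has \textit{error} $\epsilon\le 1/2$ if its fidelity is at least $1-\epsilon$ on every pure input, including inputs entangled with a reference. Constants may depend on the spacing, the station and the strength or law of the disorder, but never on the distance or on $\epsilon$.

Alice and Bob are joined by the chain of Ref.~\cite{AL08}: $N=mL$ spins with Heisenberg coupling $J=1$ and unknown static fields $v_j$. We measure energies from the state with no excitations and work in the frame rotating at the band centre. The known energy shifts of the end spins are compensated locally. A single excitation then has the Hamiltonian
\begin{equation}
-\sum_j\big(\ket{\mathbf{j}}\!\bra{\mathbf{j+1}}+\text{h.c.}\big)+\sum_j v_j\ket{\mathbf{j}}\!\bra{\mathbf{j}}.
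\end{equation}
As in Ref.~\cite{AL08}, three conditions hold. (C1): The system is isolated. (C2): The total Hamiltonian $H$ conserves the number of excitations. (C3): The system starts in a known state $\vac$ without excitations. Also as there, the added devices are ideal, and Alice and Bob may apply any unitary in their own laboratories.

Fix an even number $K$. A station has $2K+1$ levels: a \textit{blank} state $\ket{\varnothing}$, \textit{records} $\ket{g}$, and \textit{active} states $\ket{g^*}$, where $g=1,\dots,K$. An active state counts as one excitation, and all stations start blank. Station $s$ sits between spins $j=sL$ and $j+1$. It cancels the known hopping across that bond and adds the term
\begin{eqnarray}
h&=&\sum_{g}\Big(c_g\ket{g^*}\!\bra{\varnothing}\sigma_j^-+\ket{g}\!\bra{g^*}\sigma_{j+1}^+ +\text{h.c.}\Big)\nonumber\\
&&+\sum_g\lambda_g\ket{g^*}\!\bra{g^*},\label{e:station}
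\end{eqnarray}
with
\begin{equation}\label{e:param}
\lambda_g=\tan\frac{(2g-1-K)\pi}{2K},\qquad c_g^2=\frac{1+\lambda_g^2}{K}.
\end{equation}
An excitation therefore crosses by one of $K$ routes, and the station records which. Every state without excitations has zero energy, whatever the records are. We call the $L$ spins before station $s$ \textit{segment} $s$. The segment and the station together form \textit{cell} $s$.

Alice's laboratory contains $n$ further cells, $s=1-n,\dots,0$, with no disorder. Bob has an output qubit and two registers with levels $0,\dots,R$, where level $0$ means empty. The first register, the \textit{ladder}, has unit hopping between successive levels $1,\dots,R$. The last station feeds it, with $\ket{1}\!\bra{0}$ in place of $\sigma_{j+1}^+$. The second register, the \textit{store}, has no Hamiltonian.

The protocol uses a time $T$ and a one-excitation state $\ket{\phi}$ of Alice's laboratory.
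(i)~At time $0$, Alice encodes $a\ket{0}+b\ket{1}$ as $a\vac+b\ket{\phi}$.
(ii)~At time $T$, she applies the local unitary that exchanges her states $\vac$ and $\ket{\phi}$ and fixes all states orthogonal to both. Bob swaps the ladder with the store.
(iii)~At time $2T$, Bob flips his output qubit from $\ket{0}$ to $\ket{1}$ if the store is occupied. If the qubit is now $\ket{1}$, he swaps the registers again.
Between the two laboratories nothing is ever switched.

Our main result is that this protocol succeeds with stations of a fixed size.

\begin{theorem}\label{T:main}
Fix $L\ge1$. In each case below one can choose $\ket{\phi}$, $n$, $R$ and $T$, without knowing the realization of the fields, so that the protocol has error $\epsilon$ and each laboratory holds $O(\log(N/\epsilon))$ qubits.

(a) If $K\ge 8(1+W)^{2L}$, then
\begin{equation}
T=O\big(N+\log(1/\epsilon)\big)
\end{equation}
suffices for every choice of fields with $|v_j|\le W$.

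(b) Let the $v_j$ be i.i.d., with mean zero, variance $\delta^2$ and a finite moment of some order above two. If $K\ge 350\,e^{L\delta^2}$, then $T=O(N+N^{\beta}\log(1/\epsilon))$ suffices for some $\beta<1$, with probability tending to one as $N\to\infty$.

(c) Let the $v_j$ be i.i.d., with a finite moment of some positive order. For a large enough constant $K$, $T=N^{O(1)}\log(1/\epsilon)$ suffices, with probability tending to one.
\end{theorem}

The three cases cover the uniform, normal and Cauchy distributions considered in Ref.~\cite{AL08}. In case (b) a station needs at most $11+1.5L\delta^2$ qubits. The localization length at weak disorder is of order $\delta^{-2}$ near the band centre \cite{KW81}, so a constant number of qubits per localization length is enough.

To prove the theorem we first describe the states that occur. Let $\ket{o}$ be the state in which Alice's first spin is excited and all else is as in $\vac$. From $\ket{o}$, the Hamiltonian reaches only states with one excitation, a record in every station behind it, and a blank in every station ahead. These states form a tree with root $\ket{o}$, which branches $K$ ways at each station. We shall take $\ket{\phi}$ in their span. Let $P$ project onto the vertices at which the excitation has not yet entered the ladder.

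\begin{lemma}\label{L:echo}
\textbf{Echo.} If $\|Pe^{-iHT}\ket{\phi}\|\le\Delta$, the protocol has error at most $4\Delta^2$.
\end{lemma}

\begin{proof}
Write $e^{-iHT}\ket{\phi}=\ket{\chi}+\ket{e}$, where $\ket{e}$ is the part in the range of $P$. The input $\ket{0}$ waits in $\vac$ until time $T$ and is then launched. It ends as $\ket{0}(\ket{\chi}+\ket{e})$, the first factor being Bob's output.

The input $\ket{1}$ reaches $\ket{\chi}+\ket{e}$ at time $T$. In $\ket{\chi}$, Alice's laboratory holds records and no excitation, so her unitary does nothing. Once Bob has moved the excitation to the store, this part of the state is stationary. Step (iii) turns it into $\ket{1}\ket{\chi}$. The remainder has norm at most $\Delta$ throughout.

The whole process is therefore within $2\Delta$, in operator norm, of the isometry $\ket{\psi}\mapsto\ket{\psi}(\ket{\chi}+\ket{e})$. The part of the final state orthogonal to the intended output has squared norm at most $4\Delta^2$.
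\end{proof}

The records and the dispersion of the wavepacket are thus harmless, since both inputs produce the same ones. It remains to show that the excitation arrives. For now we take the ladder to be infinite.

Number the levels of the tree outside the ladder by $l=1,\dots,\ell$, where $\ell=(n+m)(L+1)$. Each level corresponds to a spin or to a station. For $y>0$, the \textit{forward Green's function} of a vertex is the diagonal resolvent element, at that vertex, of the subtree that starts there. All vertices of a spin level have the same one, which we call $x_l(z)$. For a station level, let $x_l$ be the sum over the $K$ routes of $c_g^2$ times the forward Green's function of $\ket{g^*}$. The usual recursion on a tree \cite{AAT73} gives
\begin{equation}\label{e:rec}
x_l=\frac{1}{v_j-z-x_{l+1}}\quad\text{or}\quad x_l=F(z+x_{l+1}),
\end{equation}
for spin $j$ or for a station respectively, where
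\begin{equation}
F(x)=\sum_{g}\frac{c_g^2}{\lambda_g-x}.
\end{equation}
The ladder supplies $x_{\ell+1}=(-z+i\sqrt{4-z^2})/2$. For $\im x>0$ we define the \textit{resistance}
\begin{equation}\label{e:rho}
\rho(x)=\frac{1+|x|^2}{2\im x}=1+\frac{|x-i|^2}{2\im x},
\end{equation}
and note that $1/(2\rho)\le\im x\le2\rho$. Localization corresponds to exponential growth of $\rho$ under the recursion. The parameters (\ref{e:param}) make a station behave like $K$ resistors in parallel.

\begin{lemma}\label{L:parallel}
\textbf{Parallel routes.} If $\im x>0$, then $\im F(x)>0$ and
\begin{equation}
\rho(F(x))-1\le\frac{\rho(x)-1}{K}.
\end{equation}
Moreover $\sum_g c_g^2=K$ and $|\lambda_g|\le K$.
\end{lemma}

\begin{proof}
The function $\tan(K\arctan x)$ is rational of degree $K$. It has simple poles at the $\lambda_g$, with residues $-c_g^2$. Since $K$ is even, it behaves as $-K/x$ at infinity. So it equals $F$, and $\sum_g c_g^2=K$. Also $|\lambda_g|\le\cot(\pi/2K)\le K$.

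The map $w(x)=(1+ix)/(1-ix)=e^{2i\arctan x}$ takes the upper half plane onto the unit disc, and $w(F(x))=w(x)^K$. From (\ref{e:rho}), $\rho-1=2/(|w|^{-2}-1)$. The claim now follows from Bernoulli's inequality $|w|^{-2K}-1\ge K(|w|^{-2}-1)$.
\end{proof}

We measure the disorder in a segment by its transfer matrices. Put $\omega=1/(12L)$ and
\begin{equation}
M_j(z)=\begin{pmatrix}0&1\\-1&v_j-z\end{pmatrix}.
\end{equation}
Let $\Lambda_s\ge1$ be the maximum of $\|M_jM_{j+1}\cdots M_{sL}\|^2$ over $|z|\le\omega$ and over the spins $j$ of segment $s$. Working back from Bob, define
\begin{equation}\label{e:queue}
r_m=2,\qquad q_s=\Lambda_s r_s,\qquad r_{s-1}=1+\frac{2q_s}{K}.
\end{equation}
Let $Q$ and $\Sigma$ be any upper bounds on $\max_s q_s$ and $\sum_s q_s$, taken over all $n+m$ cells. Put $\eta=\omega/(2Q)$ and $S=6L\Sigma$.

\begin{lemma}\label{L:strip}
\textbf{Continuation.} The functions $x_1(z)$ and $u(z)=PG(z)\ket{o}$ continue analytically from the upper half plane to a neighbourhood of the rectangle $|E|\le\omega/2$, $|y|\le\eta$. On this rectangle,
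\begin{equation}
\im x_1\ge\frac{1}{4Q},\qquad \|u(z)\|\le 2S\,e^{2|y|S}.
\end{equation}
\end{lemma}

\begin{proof}
The rectangle lies in the disc $|z|\le\omega$. There $x_{\ell+1}$ and $z+x_{\ell+1}$ are analytic and within $1/12$ of $i$, so both have $\rho\le2$. By Lemma \ref{L:parallel}, the last station has $\rho\le r_m$.

Suppose that the value $x$ at station $s$ has $\im x>0$ and $\rho(x)\le r_s$. For $j$ in segment $s$, put
\[
(\alpha_j,\beta_j)^{\mathsf T}=M_j\cdots M_{sL}\,(x,1)^{\mathsf T},
\]
and put $(\alpha_{sL+1},\beta_{sL+1})=(x,1)$. By (\ref{e:rec}), the value at spin $j$ is $\alpha_j/\beta_j$. We have
\begin{eqnarray*}
|\alpha_j|^2+|\beta_j|^2&\le&\Lambda_s(1+|x|^2)\ \le\ 2q_s\im x,\\
\im(\alpha_j\bar\beta_j)&=&\im(\alpha_{j+1}\bar\beta_{j+1})+y|\beta_{j+1}|^2 .
\end{eqnarray*}
Each step therefore changes $\im(\alpha\bar\beta)$ by at most $2\eta q_s\im x\le\omega\im x$. To obtain the argument of $F$ at station $s-1$, we replace $\alpha$ by $\alpha+z\beta$ at the first spin of the segment. This changes $\im(\alpha\bar\beta)$ by at most the same amount, and multiplies the norm of the vector by at most $1+\omega$. As $(L+1)\omega\le1/6$, all these vectors have $\im(\alpha\bar\beta)\ge\frac56\im x$. In particular $\beta\ne0$, and
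\[
\rho(\alpha/\beta)=\frac{|\alpha|^2+|\beta|^2}{2\im(\alpha\bar\beta)}\le\frac65(1+\omega)^2q_s\le2q_s .
\]
By Lemma \ref{L:parallel}, station $s-1$ has $\rho\le r_{s-1}$. By induction no denominator in (\ref{e:rec}) vanishes, and every level of cell $s$ has $\rho(x_l)\le2q_s$. This gives the bound on $\im x_1$, and also
\[
\sum_{l=1}^{\ell+1}\rho(x_l)\le 2(L+1)\Sigma+2\le S,\qquad |y|\rho(x_l)\le\omega .
\]

Up to a constant sign, the amplitude of $u(z)$ at a vertex is the product of the forward Green's functions and couplings along its path from the root. It is therefore analytic too. Let $p_l$ be the sum of the squared moduli of the amplitudes on level $l$, with $p_0=1$. Then $p_l/p_{l-1}$ equals $|x_l|^2$ for a spin, and $\sum_g c_g^2/|\lambda_g-z-x_{l+1}|^2$ for a station. Taking imaginary parts in (\ref{e:rec}) shows that in both cases it equals $\im x_l/(y+\im x_{l+1})$. Hence
\begin{equation}\label{e:flux}
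p_l=\frac{\im x_1}{\im x_{l+1}}\prod_{i=2}^{l+1}\frac{\im x_i}{y+\im x_i}.
\end{equation}
Factor $i$ of the product is at most $(1-2|y|\rho(x_i))^{-1}\le e^{4|y|\rho(x_i)}$. So $p_l\le4\rho(x_1)\rho(x_{l+1})e^{4|y|S}$, and summing over $l$ gives $\|u\|^2\le4S^2e^{4|y|S}$.
\end{proof}

We now choose a wavepacket whose energy lies in the good window. For a positive integer $k$, put
\[
B=3K,\qquad \kappa=4kB^2/\omega^2=(72KL)^2k,\qquad n=k+2\kappa,
\]
and define
\begin{equation}
f(z)=\Big(1-\frac{z^2}{B^2}\Big)^{\kappa},\qquad
\ket{\phi}=\frac{f(H)\ket{o}}{\|f(H)\ket{o}\|}.
\end{equation}
A polynomial in $H$ of degree at most $n$ cannot take $\ket{o}$ out of Alice's laboratory. Thus $\ket{\phi}$ lies there and does not depend on the fields.

\begin{lemma}\label{L:arrive}
\textbf{Arrival.} Let $T=2S+2\kappa+k/\eta$, and let the ladder have $R=\lceil3T\rceil+k$ occupied levels. Then
\begin{equation}
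\|Pe^{-iHT}\ket{\phi}\|\le C\,k^{1/4}Q^{1/2}\,\Sigma\,2^{-k},
\end{equation}
where $C$ depends only on $L$.
\end{lemma}

\begin{proof}
We begin with the infinite ladder. Let $\Pi$ be the spectral projection of $H$ on $I=[-\omega/2,\omega/2]$. By Lemma \ref{L:strip}, the spectral measure of $\ket{o}$ has density $\im x_1/\pi\ge1/(4\pi Q)$ on $I$, and no atoms at the endpoints. For $|E|\le\omega/(4\sqrt k)$ we have $f(E)^2\ge1-2\kappa E^2/B^2\ge1/2$. Therefore
\begin{equation}\label{e:norm}
\|f(H)\ket{o}\|^2\ge\frac{\omega}{16\pi Q\sqrt k}.
\end{equation}

The vector $H^kf(H)\ket{o}$ can be computed from the restriction of $H$ to Alice's part of the tree. By Lemma \ref{L:parallel}, this restriction has norm at most $K+\sqrt K+2\le B$. It follows that
\begin{eqnarray}
\|(1-\Pi)f(H)\ket{o}\|&\le&\Big(\frac2\omega\Big)^k\max_{|E|\le B}|E|^ke^{-\kappa E^2/B^2}\nonumber\\
&=&(2e)^{-k/2}\le2^{-k}.\label{e:out}
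\end{eqnarray}

Since $H$ is real in the basis of vertices, Stone's formula gives
\[
Pe^{-iHT}\Pi f(H)\ket{o}=\int_I e^{-izT}f(z)\,\frac{u(z)-\overline{u(\bar z)}}{2\pi i}\,dz .
\]
The integrand is analytic on the rectangle. We replace $I$ by the other three sides of the lower half of the rectangle, whose total length is at most $2\omega$. There
\[
|1-z^2/B^2|\le(1+|y|/B)^2-E^2/B^2,
\]
so $|f(z)|\le e^{2\kappa|y|-\kappa E^2/B^2}$. By Lemma \ref{L:strip} and the choice of $T$, the integrand has norm at most
\[
\frac{2S}{\pi}\exp\Big(-\frac{\kappa E^2}{B^2}-\frac{k|y|}{\eta}\Big).
\]
On each of the three sides the exponential is at most $e^{-k}$. The integral thus has norm at most $2\omega Se^{-k}=\Sigma e^{-k}$. Together with (\ref{e:norm}) and (\ref{e:out}), this proves the claim for the infinite ladder.

Finally, let $\ket{\phi_t}$ be the evolution with the finite ladder, and let $Y$ be the position on the ladder, with $Y=0$ elsewhere. The anti-Hermitian part of $e^YHe^{-Y}$ has norm at most $2\sinh1<3$, so $\|e^Y\ket{\phi_t}\|\le e^{3t}$. The part of $\ket{\phi_t}$ on level $R$ therefore has norm at most $e^{3t-R}$. By Duhamel's formula, the finite and infinite evolutions differ at time $T$ by at most $e^{3T-R}\le e^{-k}$.
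\end{proof}

For random fields we need one more estimate.

\begin{lemma}\label{L:random}
If the $v_j$ are independent, with mean zero and variance $\delta^2$, then $\E\Lambda_s\le87\,e^{L\delta^2}$.
\end{lemma}

\begin{proof}
Fix $|z|\le2\omega$. Let $U_i$ be the product of the last $i$ transfer matrices of the segment, and let $M$ be the transfer matrix with zero field. Both $M$ and $M^{-1}$ have norm at most $1+|z|$. In the Hilbert--Schmidt norm, independence gives
\[
\E\|U_{i+1}\|_2^2\le(1+|z|)^2(1+\delta^2)\,\E\|U_i\|_2^2,
\]
with $\|U_0\|_2^2=2$. The matrices $M^{-i}U_i$ form a martingale, so Doob's inequality gives
\[
\E\max_i\|U_i\|^2\le8(1+|z|)^{6L}e^{L\delta^2}\le8e\cdot e^{L\delta^2}.
\]
The function $\max_i\|U_i(z)\|^2$ is subharmonic. Its maximum on $|z|\le\omega$ is therefore at most four times its mean on $|z|\le2\omega$. As $32e<87$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
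We always have $K\ge8$ and
\begin{equation}\label{e:crude}
\Lambda_s\le\prod_{j\in\text{segment }s}(1+\omega+|v_j|)^2 .
\end{equation}
Suppose that $Q_0\le\Sigma_0$ bound the maximum and the sum of $q_s$ over the disordered cells $s=1,\dots,m$. In Alice's cells $\Lambda_s\le e^{1/6}<2$, so $r_{s-1}\le1+r_s/2$. Since $r_0\le2Q_0$, these cells have $q_s\le4Q_0$. We may therefore take $Q=4Q_0$ and $\Sigma=\Sigma_0+4nQ_0$. As $n=O(k)$, Lemma \ref{L:arrive} gives $\Delta=O((k\Sigma_0)^{3/2}2^{-k})$. By Lemma \ref{L:echo}, error $\epsilon$ is reached with
\begin{equation}\label{e:time}
k=O\big(\log(\Sigma_0/\epsilon)\big),\qquad T=O(\Sigma_0+kQ_0).
\end{equation}
Alice then holds $O(k)$ qubits and Bob holds $O(\log T)$. It remains to find $Q_0$ and $\Sigma_0$.

In case (a), (\ref{e:crude}) gives $\Lambda_s\le e^{1/6}(1+W)^{2L}\le K/4$. Then (\ref{e:queue}) gives $r_s\le2$ for all $s$, so we take $Q_0=K$ and $\Sigma_0=mK$.

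In the random cases, extend the fields to an infinite i.i.d.\ sequence. Iterating (\ref{e:queue}) gives
\begin{equation}
q_s\le q_s'=2\Lambda_s\sum_{i\ge0}\ \prod_{t=s+1}^{s+i}\frac{2\Lambda_t}{K},
\end{equation}
and the sequence $q_s'$ is stationary and ergodic.

In case (b), Lemma \ref{L:random} gives $\E(2\Lambda_s/K)\le1/2$. By (\ref{e:crude}), $\Lambda_s$ has a finite moment of some order above one. By continuity, $\E(2\Lambda_s/K)^\gamma<1$ for some $\gamma>1$, and Minkowski's inequality gives $\E(q_s')^\gamma<\infty$. Take $\Sigma_0=2m\E q_1'$ and $Q_0=m^\beta$, with $1/\gamma<\beta<1$. The first bound holds with probability tending to one, by the ergodic theorem. The second fails with probability $O(m^{1-\beta\gamma})$, by Markov's inequality.

In case (c), (\ref{e:crude}) gives $\E\Lambda_s^\gamma<\infty$ for some $0<\gamma\le1$. Choose $K\ge8$ with $\E(2\Lambda_s/K)^\gamma\le1/2$. Subadditivity of $x^\gamma$ gives $\E(\sum_sq_s')^\gamma=O(m)$. Hence $Q_0=\Sigma_0=m^{2/\gamma}$ are valid except with probability $O(1/m)$.

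In each case (\ref{e:time}) is the stated bound.
\end{proof}

Could the stations be much smaller? Consider any \textit{passive device}, by which we mean the following. Stations at every $L$th bond are coupled to their two neighbouring spins, and finite laboratories are coupled to the ends of the chain. The added terms are independent of time and of the fields. They conserve the number of excitations, and every state without excitations has zero energy. The stations may differ from one another and their couplings may be arbitrarily large. In the one-excitation sector, let $P_A$ and $P_B$ project onto the states with the excitation in Alice's or Bob's laboratory.

Let the fields be i.i.d.\ with a bounded density of compact support. We use two published facts. First, there are $\nu\in(0,1)$ and $C,\xi>0$ such that the end-to-end Green's function $\tau(E)$ of a bare chain of $d$ spins satisfies
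\begin{equation}\label{e:fm}
\E|\tau(E)|^\nu\le Ce^{-\nu d/\xi}
\end{equation}
for all $d$ and all real $E$ \cite[Sec.~4]{HSS10}. We take $\xi$ as our localization length. Second, if a $d\times d$ matrix $A$ has a definite imaginary part, then the set of real $\mu$ with $\|(A+\mu)^{-1}\|>\theta$ has measure at most $C_0d/\theta$, where $C_0$ is universal. This is a special case of the weak-$L^1$ bound in Ref.~\cite[Sec.~3 and App.~C]{AENSS06}.

\begin{theorem}\label{T:lower}
There is a constant $c>0$, depending only on the law of the fields, with the following property. If every station of a passive device has at most $D\le ce^{L/\xi}$ levels, then as $m\to\infty$,
\begin{equation}
\E\sup_{0\le t\le m^2}\|P_Be^{-iHt}P_A\|=O(1/m).
\end{equation}
\end{theorem}

\begin{proof}
By making $c$ small we may assume $L\ge5$. Fix $z=E+i/m^2$. Let $\psi=G(z)\varphi$ for a unit vector $\varphi$ in the range of $P_A$, so that $\|\psi\|\le m^2$. Let $\psi_s$ be the part of $\psi$ with the excitation on one of the two spins next to station $s$.

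From $(H-z)\psi=\varphi$ we eliminate the $L-2$ interior spins of each segment and the states with the excitation inside a station. For $1<s<m-1$ this gives
\begin{equation}\label{e:elim}
\|\psi_s\|\le\|X_s^{-1}\|\big(|\tau_s|\|\psi_{s-1}\|+|\tau_{s+1}|\|\psi_{s+1}\|\big).
\end{equation}
Here $\tau_s$ is the end-to-end Green's function of the interior of segment $s$, and
\[
X_s=\operatorname{diag}(v_{sL},v_{sL+1})\otimes 1+A_s .
\]
The other stations have zero energy, so $X_s$ acts trivially on them and is a matrix of size at most $2D$. The matrix $A_s$ has a negative definite imaginary part and does not depend on $v_{sL}$ or $v_{sL+1}$.

Up to a sign, $1/\tau_s(z)$ is the characteristic polynomial of a Hermitian matrix, so $|\tau_s(z)|\le|\tau_s(E)|$. By (\ref{e:fm}), there is a $C_1$ such that $|\tau_s|\le C_1e^{-L/\xi}$ with probability at least $31/32$. Next apply the weak-$L^1$ bound to $\mu=(v_{sL}+v_{sL+1})/2$, and integrate over the difference of these two fields, which is bounded. This gives a $C_2$ such that $\|X_s^{-1}\|\le C_2D$ with probability at least $15/16$. Call station $s$ \textit{opaque} if
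\[
\|X_s^{-1}\|(|\tau_s|+|\tau_{s+1}|)\le e^{-10}.
\]
For $c\le e^{-10}/(2C_1C_2)$, this has probability at least $7/8$.

Each such event is independent of all the others except its two neighbours. Since $\frac14(\frac34)^2\ge\frac18$, the Lov\'asz local lemma \cite{AS} shows that $d$ consecutive stations are all opaque with probability at least $(3/4)^d$. For $d=2\lfloor\ln m\rfloor+1$ this is at least $\frac34m^{-0.58}$. The chain contains of order $m/\ln m$ independent runs of this length. For large $m$, one of them is therefore opaque except with probability at most $\exp(-m^{0.4})$.

Iterating (\ref{e:elim}) gives $\|\psi_s\|\le m^{-8}$ at the centre of such a run. The part of $\psi$ further to the right is obtained from $\psi_s$ by a resolvent of norm at most $m^2$. So $\|P_B\psi\|\le m^{-6}$ for every $\varphi$, and
\[
\E\|P_BG(z)P_A\|=O(m^{-6})
\]
uniformly in $E$.

For $|E|\ge m^5$ we use a different bound. The Green's function of the interior of a segment, from its middle spin to either of its ends, is $O(E^{-2})$ by the Neumann series. On that spin $\psi$ therefore has norm $O(m^2/E^2)$, and one more resolvent gives $\|P_BG(z)P_A\|=O(m^4/E^2)$. Finally,
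\[
P_Be^{-iHt}P_A=\frac{1}{2\pi i}\int_{-\infty}^{\infty}e^{-izt}P_BG(z)P_A\,dE ,
\]
and $|e^{-izt}|\le e$ for $t\le m^2$. The ranges $|E|\le m^5$ and $|E|\ge m^5$ each contribute $O(1/m)$.
\end{proof}

A passive device that delivers an excitation in linear time must therefore have at least $L/(\xi\ln2)-O(1)$ qubits in its largest station. Our device is passive and uses $O(L)$. For a fixed law of this kind, the optimal number of qubits is thus $\Theta(L)$. We have not determined the sharp coefficient, and Theorem \ref{T:lower} does not apply to driven stations or to signals made of many excitations.

We should be explicit about what the protocol demands. The fields must be static. The blank and record states must be degenerate, and must stay coherent until time $2T$, since otherwise they would reveal when the excitation passed. The blanks play the role of the clean qubits of Ref.~\cite{AL08}, although only a constant number is needed at each station, and they must be restored before the chain is used again. The speed that we prove in cases (a) and (b) is of order $1/K$, and the constants in Alice's encoding are large and not optimized. It would be interesting to know whether a passive device can also tolerate random splittings of its own records.

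Finally, the result has a reading in solid state terms. The system is a closed, strictly one-dimensional lattice with local, static couplings and a single excitation. Even so, no bounded potential below a strength fixed in advance can prevent it from conducting a qubit at a finite speed. This does not conflict with the localization theorems, because the excitation moves on a tree of many-body states. The two theorems together show how much this escape costs: a positive density of blank memory along the wire is sufficient, and for passive devices with widely spaced stations it is also necessary.

\end{document}
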